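# Photon production at the relativistic Coulomb escape threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the photons emitted on escape-threshold orbits that solve the relativistic equations of motion. For a three-parameter family containing both the precessing Coulomb orbit and the prescribed Kepler parabola, the count reduces exactly to one quadrature of an elementary function. Without precession it has a two-parameter closed form, which includes Good's formula and becomes elementary for motion in equal scalar and vector Coulomb potentials. In a pure Coulomb field the count is finite, scale-independent, and analytic in the periapsis speed. We evaluate its first relativistic correction in closed form and prove a two-term expansion at large periapsis Lorentz factor $\gamma$. The leading growth is $N\sim5\pi\alpha\gamma^{3/2}/(2\sqrt6)$, in place of the logarithm found for the prescribed parabola.

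## I. Introduction

How many photons does a charge emit when it falls from rest at infinity, swings around a Coulomb center, and barely escapes? Good [1] answered this in closed form for the Newtonian parabola, treating the radiation relativistically. His count grows as $\ln\gamma$. As he notes, the trajectory is prescribed and is not assumed to obey relativistic Coulomb dynamics.

Here we remove that restriction, and the answer changes. The true orbit precesses, and near the speed of light it winds many times around the center. Its count agrees with Ref. [1] at order $\beta^2$, where $\beta$ is the periapsis speed. The $\beta^4$ coefficient is more than twice as large, and the high-speed growth is a power law. Table I compares the cases.

**Table I.** Photon counts for three threshold orbits. All are members of the family in Eq. (2).

| Orbit | Relativistic dynamics | Exact count | $N/\alpha$ at large $\gamma$ |
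|---|---|---|---|
| Kepler parabola [1] | No | Elliptic | $(7/\sqrt6)\ln\gamma$ |
| Equal scalar and vector potentials | Yes | Elementary | $(5\pi/\sqrt6)\,\gamma^{1/2}$ |
| Coulomb potential | Yes | One quadrature | $5\pi\gamma^{3/2}/(2\sqrt6)$ |

The orbits themselves are known. The relativistic Coulomb problem goes back to Darwin and Sommerfeld [3,4] and is reviewed in Refs. [5,6]. Equal scalar and vector couplings are known to remove the precession [7]. Radiative losses in charged two-body scattering have been computed perturbatively in the coupling [8,9].

Our starting point is Stodolsky's representation of photon number as a double worldline integral [10]. We derive it in a form that covers the slow tails of threshold motion. Good, Ievlev, and Zholdasbay [2] recently used a related representation for mirrors in $1+1$ dimensions, obtaining exact counts and a logarithmic law for speed peaks of fixed order. Their trajectories are rectilinear and prescribed. To our knowledge, the photon count has not previously been evaluated on the relativistic Coulomb threshold orbit.

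We work throughout with a test charge and neglect radiation reaction. For the pure Coulomb orbit, one integration remains at general speed, and we do not claim a closed form.

Section II gives the orbits and the counting formula. Section III evaluates the count, and Sec. IV derives its Coulomb limits. Section V gives the energy and momenta, Sec. VI treats orbits above threshold, and Sec. VII concludes. We set $c=\hbar=1$ and write $\alpha$ for the fine-structure constant.

## II. The threshold orbits and their current

### A. A family of asymptotically resting orbits

Consider the Hamiltonian per unit rest mass

$$
H=\sqrt{\mathbf p^2+(1-k_s/r)^2}-k_v/r,\qquad k_v,k_s\ge0. \tag{1}
$$

An electron attracted by a fixed charge $Ze$ has $k_v=Z\alpha/m_e$ and $k_s=0$. The escape threshold is $H=1$.

Let $\ell$ be the angular momentum per unit mass, put $k=k_v+k_s$, and define $r_{\rm p}$ by $2kr_{\rm p}=\ell^2-k_v^2+k_s^2$. We assume $r_{\rm p}>k_s$. At threshold,

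$$
r^2p_r^2=2k(r-r_{\rm p}),\qquad \mathbf v=\frac{\mathbf p}{1+k_v/r}.
$$

The substitution $r=r_{\rm p}(1+s^2)$ integrates the motion:

$$
t=T\Big(bs+\frac{s^3}3\Big),\qquad r=T\rho\,U,\qquad \varphi=2\nu\theta, \tag{2}
$$

where $U=1+s^2$, $\theta=\arctan s$, and

$$
T=\sqrt{\frac{2r_{\rm p}^3}k},\quad h\equiv\rho^2=\frac k{2r_{\rm p}},\quad b=1+\frac{k_v}{r_{\rm p}},\quad \nu^2=1+\frac{k_v-k_s}{2r_{\rm p}}.
$$

We now let $b,\rho,\nu$ be independent positive parameters, subject only to the timelike condition $(s^2+b)^2>4h(s^2+\nu^2)$ for all $s$. The orbit makes $\nu$ turns. Its periapsis speed is $\beta=2\rho\nu/b=\tanh\eta$, and $\gamma=\cosh\eta$. The orbits of Table I are

$$
\begin{array}{llll}
\text{Kepler parabola:}&b=1,&\nu=1,&\rho=\beta/2,\\
\text{equal couplings:}&b=1+h,&\nu=1,&\rho=\tanh(\eta/2),\\
\text{Coulomb:}&b=1+2h,&\nu^2=1+h,&\rho=\sinh(\eta/2).
\end{array} \tag{3}
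$$

### B. Photon number from pairs of worldline points

The mean photon number is

$$
N=\frac{\alpha}{4\pi^2}\int d\Omega\int_0^\infty\omega\,d\omega\,\Big|\int \mathbf n\times\mathbf v\,e^{i\omega(t-\mathbf n\cdot\mathbf r)}dt\Big|^2. \tag{4}
$$

Suppose that $\sup|\mathbf v|<1$ and, for some $0<\mu<1$,

$$
|d^j\mathbf v/dt^j|\le C(1+|t|)^{-\mu-j},\qquad j=0,1,2. \tag{5}
$$

Every orbit (2) satisfies this with $\mu=1/3$. Primes below refer to a second point on the worldline, and $\Delta$ denotes the difference between the two points.

For fixed $\mathbf n$, put $u=t-\mathbf n\cdot\mathbf r$ and $\mathbf f=\mathbf n\times\mathbf v/\dot u$. Apply Plancherel's theorem to $\mathbf f(u+z)-\mathbf f(u)$ and integrate against $dz/z^2$. This gives

$$
N=\frac\alpha{2\pi}\Big\langle\iint\frac{|\mathbf f-\mathbf f'|^2\,\dot u\dot u'}{(\Delta u)^2}\,dt\,dt'\Big\rangle, \tag{6}
$$

where the brackets average over $\mathbf n$.

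To see that this converges, split the plane at $|\Delta t|=(1+|t|)/2$. In the near zone, Taylor's theorem bounds the integrand by $C(1+|t|)^{-2-2\mu}$. In the far zone, $|\Delta u|$ is comparable to $1+|t|+|t'|$, and the decay of $\mathbf v$ suffices. Thus $N$ is finite.

With $q=(1-v^2)/\dot u^2$, the numerator is

$$
|\mathbf f-\mathbf f'|^2\dot u\dot u'=2(1-\mathbf v\cdot\mathbf v')-(q+q')\dot u\dot u'.
$$

Restrict the integral to $|\Delta t|>\epsilon$. We may then replace $q+q'$ by $2q$, since the difference is antisymmetric and, by the same splitting, absolutely integrable. Direct integration gives

$$
\int_{|\Delta t|>\epsilon}\frac{\dot u\dot u'\,dt'}{(\Delta u)^2}=\int_{|\Delta t|>\epsilon}\frac{dt'}{(\Delta t)^2}+O\big(\epsilon(1+|t|)^{-2-\mu}\big).
$$

The angular averages are $\langle q\rangle=1$ and $\langle(\Delta u)^{-2}\rangle=[(\Delta t)^2-|\Delta\mathbf r|^2]^{-1}$. Letting $\epsilon\to0$ yields

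$$
N=\frac\alpha\pi\iint\left[\frac{1-\mathbf v\cdot\mathbf v'}{(\Delta t)^2-|\Delta\mathbf r|^2}-\frac1{(\Delta t)^2}\right]dt\,dt'. \tag{7}
$$

In terms of $\mathbf W=\Delta\mathbf r/\Delta t$, the integrand is $(W^2-\mathbf v\cdot\mathbf v')/[(\Delta t)^2(1-W^2)]$. The same two zones show that it is absolutely integrable, which justifies the limit. Equation (7) is invariant under rescaling, so $T$ drops out of the count. We set $T=1$ until Sec. V.

## III. The exact photon count

### A. One quadrature for the whole family

Define

$$
w=s-s',\quad p=1+ss',\quad y=\sqrt{UU'},\quad \delta=\theta-\theta',\quad X=p+\frac{w^2}3 .
$$

Then $w=y\sin\delta$ and $p=y\cos\delta$. Since $X=1+(s^2+ss'+s'^2)/3$,

$$
X\ge\max\{1,\ y/3,\ w^2/12\}. \tag{8}
$$

Write the squared interval between the two points as $w^2Q$, and let $G$ be the Minkowski product of their tangents $dx^\mu/ds$. Equation (2) gives

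$$
\begin{aligned}
Q&=(X+b-1)^2-h\Big[w^2+4p-4+\frac{4\sin^2\nu\delta}{\sin^2\delta}\Big],\\
G&=y^2+(b-1)(w^2+2p+b-1)\\
&\quad-4h\big[(p+\nu^2-1)\cos2\nu\delta+\nu w\sin2\nu\delta\big].
\end{aligned} \tag{9}
$$

In the variables $s,s'$, the subtracted term in Eq. (7) is

$$
\frac{y^2}{w^2X^2}+\partial_s\partial_{s'}\ln\Big(1+\frac{b-1}X\Big).
$$

The mixed derivative is $O(X^{-2})$. It integrates to zero, because the logarithm vanishes at the corners of an expanding square. Therefore

$$
N=\frac\alpha\pi\iint\frac{ds\,ds'}{w^2}\Big(\frac GQ-\frac{y^2}{X^2}\Big). \tag{10}
$$

The precession enters only through functions of $\delta$. At fixed $\delta$ we have $p=w\cot\delta$ and $y=w/\sin\delta$, so

$$
\mathcal R(w)=\frac1w\Big(\frac GQ-\frac{y^2}{X^2}\Big)
$$

is rational in $w$ for every real $\nu$.

For $0<\delta<\pi$, put $w_0=2\tan(\delta/2)$ and $w_1=2\cot(\delta/2)$. Then $(s+s')^2=(w-w_0)(w+w_1)$, with $w\ge w_0$, and

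$$
ds\,ds'=\frac{w\,dw\,d\delta}{\sin^2\delta\,\sqrt{(w-w_0)(w+w_1)}}.
$$

The four sign choices of $s-s'$ and $s+s'$ contribute equally. Substituting $(w-w_0)/(w+w_1)=\xi^2$ evaluates the basic integral:

$$
\Lambda(z)\equiv\int_{w_0}^\infty\frac{dw}{(w-z)\sqrt{(w-w_0)(w+w_1)}}=\frac{2\arctan\chi}{(w_0-z)\chi},\qquad \chi^2=\frac{w_1+z}{w_0-z}.
$$

With the principal branch, this holds for all $z\notin[w_0,\infty)$. The function $\mathcal R$ vanishes at infinity and has no pole on that half-line. Partial fractions therefore give the *total photon count*:

$$
\boxed{\;N=\frac{4\alpha}\pi\int_0^\pi\frac{d\delta}{\sin^2\delta}\sum_{z_j}\operatorname*{Res}_{z=z_j}\big[\mathcal R(z)\Lambda(z)\big].\;} \tag{11}
$$

The poles $z_j$ are $0$, $-3\cot\delta$, and the roots of the quartic $Q$. The integrand is thus an elementary function of $\delta$.

### B. A two-parameter closed result

For $\nu=1$ the count can be completed for every $b$ and $h$. The shortest route extends the Airy calculation of Ref. [1].

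Shifting $s$ by $-\rho n_x$ turns the phase in Eq. (4) into $\omega(s^3/3+Bs)$, up to a constant. Here $B=b-2\rho n_y-hn_x^2$ is the minimum of $du/ds$, so it is positive. The moments $\int_0^\infty x\,{\rm Ai}^2dx=1/(6\pi\sqrt3)$ and $\int_0^\infty({\rm Ai}')^2dx=1/(3\pi\sqrt3)$ give

$$
\frac{dN}{d\Omega}=\frac{\alpha h}{\pi\sqrt3}\left[\frac{1+hn_x^2-(n_y+\rho n_x^2)^2}{B^2}+\frac{2(1-n_x^2)}B\right].
$$

Put $\xi=n_x$, $\zeta=h\xi^2$, and $D=(b-\zeta)^2-4(h-\zeta)$. Around the $x$ axis, $B^{-1}$ averages to $D^{-1/2}$ and $B^{-2}$ to $(b-\zeta)D^{-3/2}$. Using $2\rho(n_y+\rho n_x^2)=b+\zeta-B$, we find that $\sqrt3N/\alpha$ is the integral over $0\le\xi\le1$ of

$$
\begin{aligned}
&\frac{4(1+h-b)\zeta(b-\zeta)}{D^{3/2}}+\frac{b+8h-5\zeta}{\sqrt D}-1\\
&\qquad=\frac{2b+6h-4\zeta}{\sqrt D}-1-\frac d{d\xi}\frac{\xi(b+\zeta-2h)}{\sqrt D}.
\end{aligned}
$$

The last two terms integrate to $-2$, since $\sqrt D=b-h$ at $\xi=1$. Define

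$$
\Sigma=\sqrt{b^2-4h},\qquad m=\frac{\Sigma+b-2}{2\Sigma},\qquad \vartheta=\arcsin\sqrt{\frac{b-\Sigma}2}.
$$

The timelike condition at $s=0$ gives $\Sigma>0$. If $b>2$, the same condition at $s^2=b-2$ gives $\Sigma>b-2$. Hence $m<1$ and $0<\vartheta<\pi/2$.

The substitution $\zeta=\Sigma\tan^2\psi\,(1-m\sin^2\psi)$, for $0\le\psi\le\vartheta$, yields

$$
\int_0^1\frac{d\xi}{\sqrt D}=\frac{F(\vartheta|m)}{\sqrt{h\Sigma}},\qquad
\int_0^1\frac{\zeta\,d\xi}{\sqrt D}=1+\sqrt{\frac\Sigma h}\,\big[F(\vartheta|m)-2E(\vartheta|m)\big],
$$

where $F$ and $E$ are the incomplete elliptic integrals with parameter $m$. The *count without precession* is

$$
\boxed{\;\frac N\alpha=\frac{(2b+6h-4\Sigma)F(\vartheta|m)+8\Sigma\,E(\vartheta|m)}{\sqrt{3h\Sigma}}-2\sqrt3.\;} \tag{12}
$$

At $b=1$ we have $h=\beta^2/4$ and $\Sigma=1/\gamma$. The right side becomes $[16E+(7\gamma-8-3/\gamma)F]/(\beta\sqrt{3\gamma})-2\sqrt3$, the main result of Ref. [1].

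The members of this family that solve Eq. (1) have equal couplings, so $b=1+h$. For them $m=0$, and the count is elementary:

$$
\boxed{\;N_{\rm eq}=\frac{2\alpha}{\sqrt3}\left[\frac{(3+2\rho^2)\arcsin\rho}{\rho\sqrt{1-\rho^2}}-3\right],\qquad\rho=\tanh\frac\eta2.\;} \tag{13}
$$

Its limits are $2\alpha\beta^2/\sqrt3$ at low speed and $5\pi\alpha\sqrt{\gamma/6}$ at high speed.

## IV. Slow and fast Coulomb passages

### A. Analyticity in speed

For the Coulomb orbit, $h=(\gamma-1)/2$ and $\nu^2=(\gamma+1)/2$. Equation (9) simplifies to $Q=X^2+M$ and $G=y^2+g$, with

$$
\begin{aligned}
M&=h\Big[\frac{w^2}3+4\nu^2-\frac{4\sin^2\nu\delta}{\sin^2\delta}\Big],\\
g&=2h\big[w^2+4(h+p)\sin^2\nu\delta-2\nu w\sin2\nu\delta\big].
\end{aligned} \tag{14}
$$

The count is

$$
N_{\rm C}=\frac\alpha\pi\iint\frac{g-y^2M/X^2}{w^2(X^2+M)}\,ds\,ds'. \tag{15}
$$

By symmetry we take $\delta>0$ in all estimates. We need the lower bounds

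$$
M\ge\frac{4h^2\nu^2\delta^2}{\pi^2}\quad(\nu\delta\le\pi),\qquad M\ge h\nu^2\quad(\nu\delta>\pi). \tag{16}
$$

For $\nu\delta\le\pi$, every factor in Euler's product for $\sin\nu\delta/(\nu\sin\delta)$ lies in $[0,1]$, and the first is at most $1-h\delta^2/\pi^2$. This proves the first bound. The second follows from $\nu\sin\delta\ge2$ when $\pi/\nu<\delta\le\pi/2$, and from $4/\sin^2\delta=(w_0/2+2/w_0)^2\le w^2/4+3$ when $\delta>\pi/2$.

Both $M$ and $g$ are even in $\nu$, hence entire in $h$. On compact sets of complex $h$ they are uniformly $O(w^2)$. For $\delta\le\pi/2$ this follows from $\delta\le w$ and $y\delta\le\pi w/2$. For $\delta>\pi/2$ it follows from $w\ge2$, $|p|\le w^2/4$, and the preceding bound on $1/\sin^2\delta$.

Cauchy's estimate and Eq. (8) then give $\partial_hM=O(X^2)$. Since $M\ge0$ for real $h\ge0$, we have $|Q|\ge X^2/2$ in a complex neighborhood of each such $h$. There the integrand of Eq. (15) is bounded by the integrable function $C/X^2$. Thus $N_{\rm C}$ is real analytic in $h\ge0$, and hence in $\beta^2$ for $0\le\beta<1$.

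### B. The first relativistic correction

We may now expand under the integral. With $\Theta(s)=\theta+s/U$,

$$
\begin{aligned}
M&=\tfrac13hw^2+4h^2(1-\delta\cot\delta)+O(h^3),\\
g&=2hw^2+4h^2w\,[\Theta(s)-\Theta(s')]+O(h^3).
\end{aligned}
$$

Differentiating the squared interval gives $g=-\frac12\partial_s\partial_{s'}(w^2M)$. Also $\partial_s\partial_{s'}(wX)^{-2}=-6y^2(wX)^{-4}$. Two integrations by parts therefore give, at each of these orders,

$$
\iint\frac{y^2M}{w^2X^4}=\frac13\iint\frac g{w^2X^2}.
$$

The boundary integrands are $O(|w|/X^2)$, so they contribute nothing at the diagonal or at infinity. Hence

$$
\frac{\pi N_{\rm C}}\alpha=\frac{4h}3\iint\frac1{X^2}+h^2\left[\frac83I-\frac23\iint\frac{w^2}{X^4}+\frac19\iint\frac{y^2w^2}{X^6}\right]+O(h^3), \tag{17}
$$

where $I=\iint[\Theta(s)-\Theta(s')]/(wX^2)$.

For the rational terms, set $V=1+(s+s')^2/4$ and $w=\sqrt{12V}\,x$. Then $X=V(1+x^2)$ and $y^2=V^2(1-3x^2)^2+12Vx^2$. Beta integrals give

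$$
\iint\frac1{X^2}=\iint\frac{w^2}{X^4}=2\sqrt3\,\pi,\qquad \iint\frac{y^2w^2}{X^6}=\frac{28\sqrt3\,\pi}5.
$$

For $I$, put $R=\sqrt{4+s^2}$. Residues give the principal value

$$
{\rm PV}\!\int\frac{ds'}{wX^2}=\sqrt3\,\pi s\Big(\frac2{UR^3}+\frac1{U^2R}\Big)=\sqrt3\,\pi\frac{d\Phi}{ds},
$$

$$
\Phi=\frac2{3R}-\frac R{6U}-\frac1{2\sqrt3}\operatorname{artanh}\frac{\sqrt3}R .
$$

By antisymmetry, $I=2\sqrt3\,\pi\int\Theta\,d\Phi$. The moments $L_n=\int ds/(RU^n)$ are $L_1=2\pi/(3\sqrt3)$, $L_2=(L_1+1)/3$, and $L_3=L_1/3+1/6$, while $\int ds/R^3=1/2$. Integrating by parts in the first of the following integrals, and using partial fractions in the second, we obtain

$$
\int\theta\,d\Phi=\frac{\mathcal H(\pi/3)}{2\sqrt3}-\frac{L_1}3+\frac16,\qquad \int\frac sU\,d\Phi=\frac{2L_1}3-\frac12,
$$

where $\mathcal H(\psi)=\int\operatorname{artanh}(2\sin\psi/R)\,ds/U$.

The formula $\int ds/[R(s^2+4\cos^2\psi)]=\psi/\sin2\psi$ gives

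$$
\frac{d\mathcal H}{d\psi}=\frac{4[(\pi/\sqrt3)\cos\psi-\psi\sin\psi]}{4\cos^2\psi-1}.
$$

One more integration by parts yields

$$
\mathcal H\Big(\frac\pi3\Big)=\frac\pi3\ln3-\int_0^{\pi/3}\ln\frac{\tan(\psi/2)}{\tan(3\psi/2)}\,d\psi=\frac\pi3\ln3+\frac53{\rm Cl}_2\Big(\frac\pi3\Big),
$$

where ${\rm Cl}_2(x)=\sum_{n\ge1}\sin(nx)/n^2$ is Clausen's function. Thus $I=\pi[\mathcal H(\pi/3)+4\pi/9-2/\sqrt3]$, and Eq. (17) becomes

$$
\boxed{\begin{aligned}
\frac{N_{\rm C}}\alpha&=\frac{8h}{\sqrt3}+C_2h^2+O(h^3),\\
C_2&=\frac{40}9{\rm Cl}_2\Big(\frac\pi3\Big)+\frac{8\pi}9\ln3+\frac{32\pi}{27}-\frac{112\sqrt3}{45}\approx6.991.
\end{aligned}} \tag{18}
$$

In terms of speed,

$$
\frac{N_{\rm C}}\alpha=\frac{2\beta^2}{\sqrt3}+\Big(\frac{\sqrt3}2+\frac{C_2}{16}\Big)\beta^4+O(\beta^6).
$$

The quartic coefficient is $1.303$, compared with $31/(30\sqrt3)\approx0.597$ in Ref. [1]. At this order, the relativistic change of the orbit contributes more than the relativistic treatment of the radiation does.

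### C. The ultrarelativistic law

Let $\nu\ge2$ and $\lambda=2h\nu/\sqrt3$, so that $\lambda$ is of order $\nu^3$. All constants below are independent of $\nu$. With $\bar\theta=(\theta+\theta')/2$, Eq. (15) reads

$$
N_{\rm C}=\frac\alpha\pi\iint K\,d\bar\theta\,d\delta,\qquad K=\frac{g-y^2M/X^2}{Q\sin^2\delta},
$$

on $|\bar\theta|<(\pi-|\delta|)/2$. Extend $K$ by zero to the strip $|\bar\theta|<\pi/2$, $\delta\in\mathbb R$. On that strip we compare it with

$$
K_0=\frac{5\lambda^2}{\sec^4\bar\theta+\lambda^2\delta^2},\qquad \frac1\pi\iint K_0\,d\bar\theta\,d\delta=\frac{5\pi}{\sqrt3}h\nu. \tag{19}
$$

*Points less than one turn apart, $\nu\delta\le\pi$.* Put $Q_1=y^2+\lambda^2\delta^2$. Equations (8) and (16) give $Q\ge X^2+3\lambda^2\delta^2/\pi^2\ge Q_1/9$. Taylor expansion of Eq. (14) gives

$$
\frac g{\sin^2\delta}=6\lambda^2+O(\nu^2Q_1),\qquad \frac M{\sin^2\delta}=\lambda^2+O(\nu^2Q_1).
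$$

Here we used that the terms of $g$ linear in $y$ combine into

$$
8hy\sin\nu\delta\,(\cos\delta\sin\nu\delta-\nu\sin\delta\cos\nu\delta)=O(y\nu^6\delta^4).
$$

Moreover, $X^2-y^2=w^2(2p/3+w^2/9-1)=O(y^2\delta^2X)$. Therefore $\lambda^2(1-y^2/X^2)=O(\lambda^2\delta^2y)=O(\lambda\delta\,Q_1)$. Since $\lambda\delta=O(\nu^2)$,

$$
KQ=5\lambda^2+O(\nu^2Q_1),\qquad Q-Q_1=O\big(\delta^2(X+\nu^2)Q_1\big).
$$

Both $\lambda\delta X$ and $\lambda^2\delta^2$ are $O(Q)$, so these estimates imply $K=5\lambda^2/Q_1+O(\nu^2)$.

Finally, $1/y=\cos^2\bar\theta-\sin^2(\delta/2)$. As a function of $1/y$, the quantity $5\lambda^2/Q_1$ has slope at most $5\lambda/\delta$. Replacing $1/y$ by $\cos^2\bar\theta$ therefore costs $O(\lambda\delta)$. The same bound covers the region where $K$ was set to zero, since there $\cos^2\bar\theta\le\sin^2(\delta/2)$. Hence $K-K_0=O(\nu^2)$ uniformly.

*Points more than one turn apart, $\nu\delta>\pi$.* Now $Q\ge X^2+h\nu^2$, while $g$ and $M$ are $O(\nu^2(X+\nu^2))$. Thus

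$$
|K|\le\frac{C\nu^2}{(X+\nu^2)\sin^2\delta}.
$$

For $\delta\le\pi/2$, both $K$ and $K_0$ are $O(\delta^{-2})$. For $\delta=\pi-\epsilon>\pi/2$, the range of $\bar\theta$ has length $\epsilon$, and $X\ge w_0^2/12$ is at least a constant times $\epsilon^{-2}$. This region contributes

$$
O\Big(\int_0^{\pi/2}\frac{\nu^2\epsilon\,d\epsilon}{1+\nu^2\epsilon^2}\Big)=O(\ln\nu).
$$

The integral of $K_0$ over $|\delta|>\pi/2$ is $O(1)$.

*The limit.* Set $x=\nu\delta$. For $|\delta|\le\pi/2$ we have shown that $|K-K_0|/\nu^2\le C/(1+x^2)$. At fixed $\bar\theta$ and $x\ne0$, Eq. (14) gives

$$
\frac{K-K_0}{\nu^2}\longrightarrow\frac{2\sin^2x}{x^2-\sin^2x}-\frac6{x^2}.
$$

Dominated convergence and Eq. (19) now give $N_{\rm C}/\alpha=5\pi h\nu/\sqrt3+2\kappa\nu+o(\nu)$, where

$$
\kappa=\int_{-\infty}^\infty\Big(\frac{\sin^2x}{x^2-\sin^2x}-\frac3{x^2}\Big)dx\approx-4.78.
$$

In terms of the periapsis Lorentz factor, the *ultrarelativistic count* is

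$$
\boxed{\;\frac{N_{\rm C}}\alpha=\frac{5\pi}{2\sqrt6}\,\gamma^{3/2}+\Big(\sqrt2\,\kappa-\frac{5\pi}{4\sqrt6}\Big)\gamma^{1/2}+o(\gamma^{1/2}).\;} \tag{20}
$$

The leading term has a simple interpretation. Ultrarelativistic circular motion with Lorentz factor $\gamma_s$ emits $5\alpha\gamma_s/(2\sqrt3)$ photons per radian, as follows from the synchrotron spectrum [11]. On our orbit $\gamma_s=1+2h/U$ and $\int\gamma_s\,d\varphi=2\pi\nu^3$, which reproduces the coefficient. There are about $\sqrt{\gamma/2}$ turns, and each yields of order $\alpha\gamma$ photons.

## V. Total radiated energy and momenta

The remaining Coulomb totals follow from standard local fluxes. Restoring $T$, the squared proper acceleration is

$$
a_{\rm prop}^2=\frac{k^2}{r^4}\Big(1+\frac{\ell^2}{r^2}\Big)=\frac{4h(U^2+4h\nu^2)}{T^2U^6}.
$$

Integrating the Larmor power $\mathcal P=2\alpha a_{\rm prop}^2/3$ with $dt=T(U+2h)\,ds$ gives

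$$
E=\frac{\pi\alpha h}{12T}\,(12+55h+98h^2+63h^3). \tag{21}
$$

The angular-momentum flux is $\mathcal P\,\mathbf r\times\mathbf v+(2\alpha/3)\gamma_s^2\,\mathbf v\times\dot{\mathbf v}$ [1,12]. Its two terms contribute $\pi\alpha\nu h(2h+35h^2\nu^2/6)$ and $\pi\alpha\nu h(4/3+2h)$. About the center, therefore,

$$
J_z=\frac{\pi\alpha\nu h}6\,(8+24h+35h^2+35h^3). \tag{22}
$$

The momentum $\int\mathcal P\,d\mathbf r$ lies along the $y$ axis. One integration by parts and Cauchy's cosine integral give

$$
\int U^{-n}\,d(U\sin2\nu\theta)=\frac{2\pi n\nu\,(2n-2)!}{(n-1)\,4^{n-1}\,\Gamma(n+\nu)\Gamma(n-\nu)},
$$

so that

$$
P_y=\frac{80\pi\alpha\nu h^{3/2}}T\left[\frac1{\Gamma(4+\nu)\Gamma(4-\nu)}+\frac{1134\,h\nu^2}{\Gamma(6+\nu)\Gamma(6-\nu)}\right]. \tag{23}
$$

At low speed, $E\sim\pi\alpha\beta^2/(4T)$, $J_z\sim\pi\alpha\beta^2/3$, and $P_y/E\sim5\beta/6$, in agreement with Ref. [1]. At high speed $P_y/E\to0$, because the beam sweeps around many times. For the prescribed parabola this ratio tends to one.

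Since $T=Z\alpha/(2m_eh^{3/2})$, Eq. (21) gives $E/m_e\propto\gamma^{11/2}/Z$ at high speed. Equation (20) thus describes the test-charge limit, with $Z\to\infty$ taken first. It is not a prediction for ultrarelativistic electrons near ordinary nuclei.

## VI. The neighboring scattering orbits

A change in asymptotic velocity makes the photon count infrared divergent [13]. This happens on every Newtonian hyperbola, so the parabola is the only Kepler orbit with a finite full-history count [1]. Precession allows other finite cases.

Take $k_s=0$, $H>1$, and $\ell>k$. The orbit is $1/r\propto1+e\cos(\varphi/\nu)$ [5,6], with

$$
\nu=\frac\ell{\sqrt{\ell^2-k^2}},\qquad e^2=1+\frac{(H^2-1)(\ell^2-k^2)}{H^2k^2}.
$$

It sweeps the angle $2\nu\arccos(-1/e)$. At fixed $H$ this angle is continuous in $\ell$, tends to $\pi$ as $\ell\to\infty$, and diverges as $\ell\to k$. It therefore takes every value $(2n+1)\pi$ with $n\ge1$.

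On those orbits the outgoing velocity equals the incoming one, which is the situation singled out in Ref. [10]. In the frame moving with that velocity, the inverse-square force gives $d^j\mathbf v/dt^j=O(|t|^{-1-j})$. Equation (5) holds, and the Lorentz-invariant count is finite.

Thus *at every energy above threshold, infinitely many Coulomb scattering orbits emit finitely many photons*. As $H\to1$ at fixed $n$, they approach the threshold orbits with $\nu=n+\frac12$. The first has $\gamma=7/2$.

## VII. Conclusions

The photon count at escape threshold remains exactly tractable when the orbit obeys relativistic dynamics. Equation (11) covers every mixture of attractive scalar and vector Coulomb potentials, as well as the prescribed Kepler parabola. Equation (12) extends the closed form of Ref. [1] to two parameters, and its dynamical member (13) is elementary.

In a pure Coulomb field, finiteness, scale independence, and analyticity in speed all survive. The value of the count changes at the first relativistic order, and repeated winding replaces $\ln\gamma$ by $\gamma^{3/2}$. The same winding produces scattering orbits with no infrared divergence. A closed angular spectrum for the precessing orbit, and the count with radiation reaction included, remain open.
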